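# Exact Entanglement Laws for the Quantum Escape of a Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of bosons tunneling out of a trap indicate that the entanglement entropy between trapped and escaped atoms follows a nearly universal curve and peaks at half escape. We derive this entropy for the Bose-Hubbard model. For $N$ atoms, any barrier, and any mean-field coupling $g$ with a nondegenerate initial condensate, it equals $\frac12\ln N$ plus an explicit Bogoliubov term, up to $O(\ln N/N)$. At weak coupling we locate the peak for every $N$, and find a nonpolynomial term $g^2\ln g^{-2}$ in the peak time. For a weakly linked single-site well we obtain the whole curve in closed form. The leading correction to the half-escape rule there has the small coefficient $\frac34-\ln2$, yet a resonant barrier can move the peak to any trapped fraction.

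---

Escape from a quasibound state is among the oldest problems of quantum mechanics [1]. Bose-Einstein condensates bring its many-body version into the laboratory, where interactions make the decay nonexponential [2]. As atoms leave, they become entangled with those that stay. Alcala, Glick, and Carr [3] followed this process by time-evolving block decimation for up to 80 atoms. They found that the entropy is nearly a universal function of the trapped fraction and peaks when that fraction is about one half. They fitted the peak time by polynomials in the interaction. In this Letter, we derive the laws behind these observations and show where they fail.

Specifically, we prove three results. The first gives the entropy and the entanglement spectrum at large atom number, without assuming weak coupling. The second gives the corrections to the universal curve and to its peak for every atom number. The third solves a weakly linked well nonperturbatively in the interaction.

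Earlier treatments of correlations in bosonic escape have been mainly numerical [3,4]. A later simulation again found the peak near half escape for a superfluid, and near one quarter for a Mott insulator [5]. The rise and fall of the entropy, now called a Page curve, has been obtained analytically for free fermions and a damped oscillator [6], and numerically for interacting chains [7]. An ideal condensate has the entropy of a binomial distribution [8], and the two-mode problem is well studied [9]. For interacting ground states, Gaussian theories and their separation into a zero mode and oscillator modes were developed in Ref. [10], without error bounds. That separation is the closest precursor of our first result. We also use number-conserving Bogoliubov theory [11], its expansion in $N^{-1/2}$ [12], and the division of entanglement into number and configurational parts [13]. Gaussian counting statistics were established in Ref. [14]. What we add is a controlled evaluation of the time-dependent spatial entropy, including its constant term, which alone decides where the peak lies.

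Consider $N$ bosons on $L$ sites with Hamiltonian

$$\hat H=\sum_{i,j}h_{ij}\hat b_i^\dagger\hat b_j+\frac U2\sum_i\hat n_i(\hat n_i-1),\qquad g\equiv(N-1)U. \tag{1}$$

The matrix $h$ is tridiagonal, with $h_{i,i+1}=h_{i+1,i}=-J_i<0$ and an arbitrary potential $h_{ii}=V_i$. We set $\hbar=1$. Reference [3] uses $J_i=1$ and a rectangular barrier. Nothing below changes if the interaction acts only on a subset of sites.

Region $A$ consists of the sites $i\le l$, and $B$ is the rest. We write $P$ for the one-body projector on $A$, $\hat N_l$ for the atom number in $A$, and $S=-\mathrm{Tr}\,\hat\rho_A\ln\hat\rho_A$. The mean-field orbital obeys the discrete nonlinear Schrödinger equation (DNLS),

$$i\dot\psi_i=(h\psi)_i+g|\psi_i|^2\psi_i,\qquad\|\psi\|=1. \tag{2}$$

Its trapped fraction is $p=\|P\psi\|^2$, and $q=1-p$. A *window* is a compact time interval on which $0<p<1$.

As in Ref. [3], the gas starts in the many-body ground state of a confining Hamiltonian $\hat H^I$. This has the form (1), with a matrix $h^I$ on the first $L_I\le L$ sites. The orbital $\psi(0)$ minimizes $\mathcal E(\varphi)=\langle\varphi,h^I\varphi\rangle+\frac g2\sum_i|\varphi_i|^4$ over unit vectors, and can be chosen strictly positive on those sites. We require the minimum to be unique up to phase and nondegenerate:

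$$\mathcal E(\varphi)-\mathcal E(\psi(0))\ge c\,\big(1-|\langle\psi(0),\varphi\rangle|^2\big),\qquad c>0. \tag{3}$$

For $g\ge0$ this always holds. With $\psi=\psi(0)$ and chemical potential $\mu$, the left side equals $\langle\varphi,(h^I+g\psi^2-\mu)\varphi\rangle+\frac g2\sum_i(|\varphi_i|^2-\psi_i^2)^2$, and $\psi$ is the simple ground state of $h^I+g\psi^2$ by Perron-Frobenius. Being an open condition, (3) extends to small $g<0$.

For any $g<0$, (3) holds for almost every initial potential. Indeed, $\min\mathcal E$ is concave and Lipschitz in the potential. By Alexandrov's theorem, at almost every potential a change $\delta V$ raises it by at least $\delta V\cdot\psi^2-C|\delta V|^2$. Using $\varphi$ as a trial state and optimizing $\delta V$ bounds the left side of (3) below by $\sum_i(|\varphi_i|^2-\psi_i^2)^2/4C$. The hopping energy supplies quadratic growth in the relative phases.

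To describe fluctuations, let $u_A=P\psi/\sqrt p$ and $u_B=(1-P)\psi/\sqrt q$, and define

$$e_0=\psi=\sqrt p\,u_A+\sqrt q\,u_B,\qquad e_1=\sqrt q\,u_A-\sqrt p\,u_B .$$

Complete these to an orthonormal basis with a set $A'$ of modes supported in $A$ and a set $B'$ supported in $B$. Let $\hat a_k$ annihilate mode $e_k$, and put $\hat d_i=\sum_{k\ge1}e_{k,i}\hat a_k$ and $\mathcal N=\sum_{k\ge1}\hat a_k^\dagger\hat a_k$. The Bogoliubov Hamiltonian is

$$\hat H_2=\sum_{k,m\ge1}\langle e_k,(h+2g|\psi|^2-i\partial_t)e_m\rangle\hat a_k^\dagger\hat a_m+\frac g2\sum_i\big(\psi_i^2\hat d_i^{\dagger2}+\text{h.c.}\big). \tag{4}$$

Its Heisenberg equations are the linearized DNLS, projected on $\psi^\perp$. Any smooth basis of $\psi^\perp$ may be used during the evolution and rotated to the one above at the final time.

Replacing $h$ by $h^I$ and $i\partial_t$ by $\mu$ gives $\hat H_2^I$. Its classical form is the Hessian of $\mathcal E$, so by (3) it has a gap and a unique Gaussian ground state. Let $\chi(t)$ be that state evolved with $\hat H_2$. It does not depend on $N$.

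Finally, let $\hat x=\hat a_1+\hat a_1^\dagger$, and let $\hat{\mathbf r}$ list the quadratures $\hat a_k+\hat a_k^\dagger$ and $-i(\hat a_k-\hat a_k^\dagger)$ of $A'$. With symmetrized averages in $\chi(t)$, define

$$\sigma^2=\langle\hat x^2\rangle,\qquad \mathcal C=\langle\hat{\mathbf r}\hat{\mathbf r}^T\rangle-\langle\hat{\mathbf r}\hat x\rangle\langle\hat x\hat{\mathbf r}^T\rangle/\sigma^2 . \tag{5}$$

Denote the symplectic eigenvalues of $\mathcal C$ by $2\nu_k+1$.

**Result 1.** *Fix $h$, $h^I$, and $g$ satisfying (3). As $N\to\infty$, uniformly on any window,*

$$S=\tfrac12\ln\big(2\pi eNpq\,\sigma^2\big)+\sum_{k=1}^{l-1}\big[(\nu_k+1)\ln(\nu_k+1)-\nu_k\ln\nu_k\big]+O\!\left(\frac{\ln N}N\right). \tag{6}$$

*Also $\langle\hat N_l\rangle=Np+O(1)$ and $\mathrm{Var}\,\hat N_l=Npq\sigma^2+O(1)$. The ordered Schmidt coefficients agree, to $O(N^{-1/2})$ in $\ell^2$, with*

$$s_{n\mathbf j}=\sqrt{\Delta\,G(x_n)\,w_{\mathbf j}},\qquad w_{\mathbf j}=\prod_k\frac{\nu_k^{j_k}}{(1+\nu_k)^{j_k+1}}. \tag{7}$$

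*Here $n\in\mathbb Z$, $j_k\ge0$, $\Delta=(Npq)^{-1/2}$, $x_n=\Delta(n-Np)$, and $G$ is the centered normal density of variance $\sigma^2$.*

The universal curve is thus $\frac12\ln(2\pi eNpq)$. Interactions alter it in two ways: they change the number variance through $\sigma$, and they create pairs that straddle the cut. The pair term is nonnegative, so a measured number variance gives a lower bound on $S$, within the stated error. That error is optimal up to the logarithm, because the binomial entropy at $g=0$ already has a $1/N$ correction.

*Proof.* Call a vector $f$ *regular* if every $\|(\mathcal N+1)^jf\|$ is bounded uniformly in $N$ and $t$. Such vectors are Schwartz functions of the quadratures. "Even" and "odd" refer to $(-1)^{\mathcal N}$, and $\chi$ is even. We ignore overall phases.

*(i) The state.* Following Refs. [11,12], identify the $N$-atom space with the subspace $\mathcal N\le N$ by omitting the occupation of $e_0$. Then $\hat a_0^\dagger\hat a_0\to N-\mathcal N$ and $\hat a_k^\dagger\hat a_0\to\hat a_k^\dagger\sqrt{N-\mathcal N}$. Insert $\hat b_i=\psi_i\hat a_0+\hat d_i$ in (1). The DNLS cancels the terms of order $\sqrt N$, and up to a scalar the generator in the moving basis is

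$$\hat H_2+N^{-1/2}\hat H_3+\hat R,\qquad \hat H_3=g\sum_i\psi_i\hat d_i^\dagger\big(\hat d_i^\dagger\hat d_i-|\psi_i|^2\mathcal N\big)+\text{h.c.} \tag{8}$$

The inequality $|\sqrt{1-y}-1|\le|y|$ gives $\|\hat Rf\|\le CN^{-1}\|(\mathcal N+1)^3f\|$. This bound survives extending the generator by zero to $\mathcal N>N$, since $\mathcal N/N>1$ there. The same expansion holds for $\hat H^I-N\mathcal E(\psi(0))$.

Antinormal ordering writes the latter operator, and $\mathcal N$, as integrals over the resolution of the identity by the states $\varphi^{\otimes N}$ [15]. The weights are $N[\mathcal E(\varphi)-\mathcal E(\psi(0))]+O(1)$ and $N(1-|\langle\psi(0),\varphi\rangle|^2)+O(1)$. Hence (3) implies

$$\hat H^I-N\mathcal E(\psi(0))\ge c\,\mathcal N-C .$$

Eigenvectors with bounded eigenvalues therefore have convergent subsequences. Testing against vectors with finitely many quanta shows that the limits are eigenvectors of $\hat H_2^I$. Its lowest eigenvalue $E_B$ is simple, so the second eigenvalue at large $N$ stays a fixed distance above $E_B$.

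Put $\chi'(0)=-(\hat H_2^I-E_B)^{-1}\hat H_3\chi(0)$, which exists because $\hat H_3\chi(0)$ is odd. Then $\chi(0)+N^{-1/2}\chi'(0)$ solves the eigenvalue equation at $E_B$ with residual $O(1/N)$. By the gap, it is within $O(1/N)$ of the ground state.

Now let $i\dot\chi'=\hat H_2\chi'+\hat H_3\chi$. Quadratic evolution preserves regularity and parity, so $\chi'$ is regular and odd. The sum $\chi+N^{-1/2}\chi'$ solves the evolution under (8) with residual $O(1/N)$. By unitarity the exact state is

$$\Psi=\chi+N^{-1/2}\chi'+O(1/N). \tag{9}$$

*(ii) Resolving the cut.* Mode $e_1$ lives on both sides of the cut, so we trade it for the atom number. Let $|n,\alpha\rangle_A$ contain $n$ atoms, with occupations $\alpha$ in $A'$ and the other $n-|\alpha|$ in $u_A$. Define $|N-n,\beta\rangle_B$ likewise. Labels with a negative remainder are adjoined as extra orthonormal vectors, which changes no Schmidt coefficient of $\Psi$. For a wave function $f(x,\alpha,\beta)$, set

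$$\mathcal Rf=\Delta^{1/2}\sum_{n\in\mathbb Z,\alpha,\beta}f(x_n,\alpha,\beta)\,|n,\alpha\rangle_A|N-n,\beta\rangle_B .$$

For regular vectors the trapezoid rule gives

$$\langle\mathcal Rf,\mathcal Rf'\rangle=\langle f,f'\rangle+O(\Delta^2). \tag{10}$$

Fix $\alpha,\beta$. Let $|m\rangle$ be the $N$-atom state with $m$ quanta in $e_1$, and $f_m(x)$ the $m$th Hermite function. We claim that

$$|m\rangle=\mathcal R(1+\Delta T)f_m+O_*(\Delta^2). \tag{11}$$

Here $T$ is a real polynomial in $x,\partial_x,|\alpha|,|\beta|$, odd in $(x,\partial_x)$. The symbol $O_*$ allows a fixed power of $1+m+|\alpha|+|\beta|$ in the constant.

To see this, put $X=1+q\Delta x-q\Delta^2|\alpha|$ and $Y=1-p\Delta x-p\Delta^2|\beta|$. On the physical labels, $\hat a_1^\dagger\hat a_1$ acts on sampled functions exactly as

$$\Delta^{-2}\Big[(X+Y)f(x)-\sqrt{X(Y+p\Delta^2)}\,f(x-\Delta)-\sqrt{(X+q\Delta^2)Y}\,f(x+\Delta)\Big].$$

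Where $X$ or $Y$ is below $1/2$, we have $\Delta(|x|+|\alpha|+|\beta|)\ge1/2$. That region, which includes all adjoined labels, thus contributes $O_*(\Delta^j)$ for any $j$. Elsewhere Taylor's theorem gives the operator $m_0+\Delta m_1+O_*(\Delta^2)$, with $m_0=-\partial_x^2+x^2/4-1/2$.

The expression is invariant under $(x,\Delta)\to(-x,-\Delta)$, so the polynomial $m_1$ is odd. Each of its monomials in ladder operators changes $m_0$ by a nonzero integer. Dividing by that integer solves $[m_0,T]=-m_1$.

Consequently $\mathcal R(1+\Delta T)f_m$ has norm $1+O_*(\Delta^2)$, and it solves the eigenvalue equation of $\hat a_1^\dagger\hat a_1$ at $m$ with residual $O_*(\Delta^2)$. The eigenvalues are simple integers, so (11) holds up to a sign.

For $m=0$ the sign is positive, since $|0\rangle$ and $\mathcal Rf_0$ have nonnegative coefficients. It propagates in $m$ because $\langle m+1|\Delta\hat N_l|m\rangle=[(m+1)(N-m-|\alpha|-|\beta|)/N]^{1/2}$ and $\langle f_{m+1},xf_m\rangle=\sqrt{m+1}$ are both positive. This induction works while $m+|\alpha|+|\beta|$ is below a small power of $N$. Beyond that range (11) is trivial, after increasing the power in $O_*$.

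The Fock coefficients of $\chi$ and $\chi'$ decay faster than any power. Summing (11) against them turns (9) into

$$\Psi=\mathcal R\chi+\Delta\,\mathcal R\chi''+O(1/N), \tag{12}$$

where $\chi''=T\chi+\sqrt{pq}\,\chi'$ is regular and odd. The operator $\Delta(\hat N_l-Np)$ acts as $x$ on sampled functions and has norm $O(\sqrt N)$ on physical states. By (10), (12), and parity, its mean is $O(\Delta)$ and its second moment is $\sigma^2+O(\Delta^2)$. This gives the stated moments.

*(iii) The spectrum.* At fixed $x$, the Gaussian $\chi$ is $\sqrt{G(x)}$ times a normalized pure Gaussian state of $A'B'$. This state depends on $x$ only through a quadratic phase and a displacement linear in $x$, and displacements factorize across the cut. Subtracting the covariance of this displacement from $\langle\hat{\mathbf r}\hat{\mathbf r}^T\rangle$ shows that its covariance on $A'$ is $\mathcal C$.

Every pure bipartite Gaussian state is equivalent, under local Gaussian unitaries, to a product of two-mode squeezed states and vacua [16]. Its Schmidt weights are therefore $w_{\mathbf j}$. The local symplectic maps stay bounded on a window, since their squared norms are at most those of the local covariance matrices. Different $n$ are orthogonal on both sides, so $\mathcal R\chi$ has exactly the coefficients (7). By Mirsky's inequality, the $\ell^2$ distance between ordered Schmidt coefficients is at most the distance between the vectors. Equation (12) now gives the claim about the spectrum.

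*(iv) The entropy.* It remains to show that the term of order $\Delta$ in (12) does not contribute. Let $F_\tau(s)=-s^2\ln(s^2+\tau)$, and let $\Sigma_\tau$ be the sum of $F_\tau$ over Schmidt coefficients, so that $S=\Sigma_0(\Psi)$. For bounded $s\ge0$ and small $\tau$,

$$|F_\tau-F_0|\le s\sqrt\tau,\qquad|F_\tau'-F_0'|\le C\tau^{1/4}\sqrt s,\qquad|F_\tau''|\le C\ln(1/\tau). \tag{13}$$

Take $\tau=N^{-l-4}$. The Schmidt coefficients sum to at most $(N+1)^{l/2}$ for $\Psi$, and to $O(N^{1/4})$ for $\mathcal R\chi$. Replacing $\Sigma_0$ by $\Sigma_\tau$ therefore costs $O(N^{-2})$ for both.

View a bipartite vector as a matrix $M$. Then $\Sigma_\tau=\frac12\mathrm{Tr}\,F_\tau\big(\begin{smallmatrix}0&M\\M^\dagger&0\end{smallmatrix}\big)$. Its gradient has the same Schmidt vectors as $M$ and coefficients $F_\tau'(s)$. For Hermitian $H_a,H_b$, taking matrix elements between their eigenbases gives $\|F_\tau'(H_a)-F_\tau'(H_b)\|_2\le\sup|F_\tau''|\,\|H_a-H_b\|_2$ in Hilbert-Schmidt norm. The gradient thus has norm and Lipschitz constant $O(\ln N)$, and

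$$S=\Sigma_0(\mathcal R\chi)+\Delta\,\mathrm{Re}\langle\nabla\Sigma_\tau(\mathcal R\chi),\mathcal R\chi''\rangle+O(\ln N/N).$$

By (13), setting $\tau=0$ in this gradient costs $O(1/N)$. The gradient then equals $\mathcal R\chi_e$, where $\chi_e$ arises from $\chi$ by multiplying each Schmidt component by $-2[1+\ln(\Delta G(x)w_{\mathbf j})]$. The transformations in (iii) preserve parity, so $\chi_e$ is even, and $\chi_e/\ln N$ is regular. Since $\chi''$ is odd, (10) makes the middle term negligible. Finally, the trapezoid rule applied to $-\sum s_{n\mathbf j}^2\ln s_{n\mathbf j}^2$ gives (6). ∎

How do weak interactions move the peak? We answer this for every $N$, since the fits of Ref. [3] concern $N=6$. In this part $\psi$, $p$, and the modes are evaluated at $g=0$. Let $W$ project two atoms onto the same site. The derivative $\Theta$ of the two-atom wave function with respect to $U$ obeys

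$$i\dot\Theta=(h\otimes1+1\otimes h)\Theta+W\psi^{\otimes2},\qquad \Theta(0)=-(h^I\otimes1+1\otimes h^I-2\mu)^{-1}W\psi(0)^{\otimes2},$$

where the inverse is the reduced resolvent. With $\Theta_{km}=\langle e_k\otimes e_m,\Theta\rangle$, define

$$p_1=2\sqrt{pq}\,\mathrm{Re}\,\Theta_{01},\qquad\zeta=\mathrm{Re}\,\Theta_{11},\qquad\eta=\sum_{k\in A',\,m\in B'}|\Theta_{km}|^2 .$$

Let $S_N(p)$ be the entropy of the binomial distribution $B_N(n)=\binom Nnp^nq^{N-n}$, and let

$$K_N(p)=Npq\sum_{n=0}^{N-2}B_{N-2}(n)\ln\frac{(n+2)(N-n)}{(n+1)(N-n-1)} .$$

For $N=\infty$, $S$ means the limit of $S-\frac12\ln(2\pi eN)$, with $S_\infty=\frac12\ln pq$ and $K_\infty=1$.

**Result 2.** *For each $2\le N\le\infty$, as $g\to0$,*

$$S=S_N(p)+g\big[p_1S_N'(p)+\zeta K_N(p)\big]+\tfrac N{N-1}\,\eta\,g^2\ln g^{-2}+O(g^2), \tag{14}$$

*uniformly on any window, and the time derivative of the remainder is also $O(g^2)$. Suppose $p=1/2$ at exactly one time $t_0$ of the window, in its interior, with $\dot p(t_0)\ne0$. Let $t_s$ maximize $S$ on the window, and let $p_s=\langle\hat N_l(t_s)\rangle/N$. Then*

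$$p_s=\frac12+\frac{K_N\dot\zeta\,g+\frac N{N-1}\dot\eta\,g^2\ln g^{-2}}{|S_N''|\,\dot p}+O(g^2),\qquad t_s=t_0+\frac{p_s-\frac12-gp_1}{\dot p}+O(g^2), \tag{15}$$

*with all coefficients evaluated at $t_0$.*

*Proof.* For finite $N$ the initial ground state is simple, so $\Psi$ is analytic in $(t,g)$. To first order,

$$\Psi=\psi^{\otimes N}+U\sum_{\text{pairs}}\Theta\otimes\psi^{\otimes(N-2)}.$$

Normalization gives $\mathrm{Re}\,\Theta_{00}=0$. Using $z^P\psi=(q+zp)e_0+(z-1)\sqrt{pq}\,e_1$, we find

$$\langle z^{\hat N_l}\rangle=(q+zp)^N+gN\big[p_1(z-1)(q+zp)^{N-1}+pq\zeta(z-1)^2(q+zp)^{N-2}\big]+O(g^2). \tag{16}$$

In the sector $\hat N_l=n$, the coefficient matrix $M_n$ has rank one at $g=0$, with squared singular value $B_N(n)>0$. Its largest squared singular value $\Lambda_n$ and the associated projectors are therefore analytic. The rest of $M_n$ equals $gZ_n$ with $Z_n$ analytic, and exactly

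$$S=-\sum_n\Lambda_n\ln\Lambda_n+g^2\ln g^{-2}\sum_n\|Z_n\|_2^2+g^2\sum_n\Sigma_0(Z_n). \tag{17}$$

Up to $O(g^2)$, $\Lambda_n$ is the coefficient of $z^n$ in (16). This gives the first two terms of (14).

At $g=0$, $Z_n$ is the part of $\partial_gM_n$ orthogonal to the unperturbed Schmidt vectors on both sides. It comes from the $A'B'$ and $B'A'$ components of $\Theta$. Different pairs give orthogonal contributions, so $\sum_n\|Z_n\|_2^2=2\binom N2\eta/(N-1)^2+O(g)$. This gives the third term.

Letting $\tau\to0$ in (13) shows that $\Sigma_0(Z)$ is continuously differentiable along any smooth Hilbert-Schmidt path of bounded trace norm. Its derivative is at most $C\|Z\|_1^{1/2}\|\dot Z\|_2$. The last term of (17) and its time derivative are thus $O(g^2)$.

For $N=\infty$ we use (6). First-order perturbation theory in (2) and (4) shifts $p$ by $gp_1$, and gives $\chi=(1+\frac g2\sum_{k,m\ge1}\Theta_{km}\hat a_k^\dagger\hat a_m^\dagger)|\mathrm{vac}\rangle+O(g^2)$. Hence $\sigma^2=1+2g\zeta+O(g^2)$. Apply (17) to the single matrix of the normalized state at $x=0$. It is smooth in $(t,g)$ and has $\|Z\|_2^2=\eta+O(g)$. It follows that $\nu_k=O(g^2)$, so the weights $w_{\mathbf j}$ keep $\|Z\|_1$ bounded. This proves (14) at $N=\infty$.

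To locate the peak, note that $S_N$ and $K_N$ are symmetric about $p=1/2$. For finite $N$, differentiation gives $pqS_N''=(N-1)K_N-N$. The logarithm in $K_N$ is below $1/(n+1)+1/(N-n-1)$, whose average is below $1/[(N-1)pq]$. So $S_N''<0$, as is also true for $N=\infty$. Therefore $t_s\to t_0$ as $g\to0$. With $\delta=t_s-t_0$, the condition $\dot S=0$ reads

$$S_N''\dot p\,(\dot p\,\delta+gp_1)+gK_N\dot\zeta+\tfrac N{N-1}\dot\eta\,g^2\ln g^{-2}=O(g^2+\delta^2).$$

Thus $\delta=O(g)$. Since $p_s=\frac12+\dot p\,\delta+gp_1+O(g^2)$, (15) follows. ∎

The escape time $t_{\rm esc}$, at which $\langle\hat N_l\rangle$ has fallen by a factor $e$, is analytic in $g$ at a transversal crossing. In contrast, $t_s$ has no quadratic expansion whenever $\dot\eta(t_0)\ne0$.

A solvable chain shows that this occurs. Take $L=4$, $l=2$, $L_I=1$, $V_i=0$, and $J_i=(\frac{\sqrt3}2,1,\frac{\sqrt3}2)$. After on-site phases are removed, the propagator is the spin-$\frac32$ rotation

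$$D=\begin{pmatrix}c^3&-\sqrt3c^2s&\sqrt3cs^2&-s^3\\ \sqrt3c^2s&c^3-2cs^2&s^3-2c^2s&\sqrt3cs^2\\ \sqrt3cs^2&2c^2s-s^3&c^3-2cs^2&-\sqrt3c^2s\\ s^3&\sqrt3cs^2&\sqrt3c^2s&c^3\end{pmatrix},$$

with $c=\cos\frac t2$, $s=\sin\frac t2$, and indices $0,\dots,3$. Here $t_0=\pi/2$ and $\dot p(t_0)=-3/4$. Also $\Theta=-iD\Omega D^T$, where $\Omega(0)=0$ and $\dot\Omega_{ab}=\sum_jD_{j0}^2D_{ja}D_{jb}$. As $\Theta$ is imaginary, $p_1=\zeta=0$. With $z=c^2s^2$,

$$\dot\Omega_{11}=6z-36z^2+60z^3,\qquad\dot\Omega_{22}=18z^2-60z^3,\qquad\dot\Omega_{33}=20z^3,$$

$$\dot\Omega_{13}=\sqrt3(4z^2-20z^3),\qquad\Omega_{12}=10z^3-\tfrac92z^2,\qquad\Omega_{23}=-10z^3/\sqrt3 .$$

In the basis of columns of $D$, the modes $A'$ and $B'$ are $(0,c^2,-2cs,\sqrt3s^2)/\sqrt{2-\cos t}$ and $(0,s^2,2cs,\sqrt3c^2)/\sqrt{2+\cos t}$. Let $I$ be the matrix element of $\Omega$ between them, so that $\eta=I^2$. The matrix element of $\dot\Omega$ vanishes because the two modes have disjoint supports. At $t_0$,

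$$2I=\tfrac14\Omega_{11}+\tfrac{\sqrt3}2\Omega_{13}+\tfrac34\Omega_{33}-\Omega_{22}=-\tfrac{3\pi}{512},\qquad2\dot I=\sqrt3\,\Omega_{23}-\Omega_{12}=-\tfrac1{32}.$$

Hence $\dot\eta(t_0)=3\pi/2^{15}\ne0$. By continuity it stays nonzero when the potential is perturbed or a longer chain is weakly attached. So small a coefficient is compatible with good polynomial fits over a finite range of $g$.

We now go beyond weak interactions. Let the well be a single site, $l=L_I=1$, with energy $V_1=\epsilon$ and a weak link $J_1=\lambda$, and let the atoms interact only in the well. The outside chain may contain a barrier, beyond which $J_i=1$ and $V_i=0$. We assume that it has no bound states or band-edge resonances. Precisely, for $L\to\infty$ its spectral measure at site 2 is $\Gamma(E)\,dE/2\pi$, where $\Gamma=\sqrt{4-E^2}/Q(E)$ and $Q$ is a polynomial that is positive on $[-2,2]$.

**Result 3.** *Let $|\epsilon|<2$, $|\epsilon+g|<2$, and $\gamma(p)=p\,\Gamma(\epsilon+gp)$. Take $N\to\infty$, then $L\to\infty$, then $\lambda\to0$. Uniformly for $\lambda^2t$ in compact subsets of $(0,\infty)$, the limiting trapped fraction and entropy satisfy*

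$$\lambda^2t=\int_p^1\frac{dp'}{\gamma(p')},\qquad S-\tfrac12\ln(2\pi eN)\to\tfrac12\ln v(p),\qquad v(p)=\gamma(p)^2\int_p^1\frac{dp'}{\gamma(p')^2}. \tag{18}$$

The first formula is the familiar adiabatic decay law [17]. The function $v$ has the form of the linear-noise variance of a classical decay process [18]. Here it follows from unitary evolution and fixes the entanglement.

*Proof.* Since $l=1$, (6) requires only $pq\sigma^2$. Perturb the initial orbital outside the well, and write the linear response as $\delta p(t)=2\,\mathrm{Re}\langle f,\delta\psi(0)\rangle$. It also equals $2\sqrt{pq}\,\mathrm{Re}\langle e_1,\delta\psi(t)\rangle$, the classical counterpart of $\sqrt{pq}\,\hat x$. Since $\chi(0)$ is the vacuum, $pq\sigma^2=\|f\|^2$.

Let $h_B$ be the outside Hamiltonian and $E=\epsilon+gp$. Eliminating the outside sites gives

$$\dot\psi_1=-iE\psi_1-\lambda^2\int_0^t\mathcal K(u)\psi_1(t-u)\,du+i\lambda\xi(t), \tag{19}$$

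with $\mathcal K(u)=(e^{-ih_Bu})_{22}$ and $\xi(t)=[e^{-ih_Bt}\delta\psi(0)]_2$. Both $p$ and $\|f\|$ depend continuously on $\mathcal K$ over bounded times, so we may take $L\to\infty$.

Then $\mathcal K(u)=\int\Gamma(E)e^{-iEu}dE/2\pi$. The square-root band edges give $\mathcal K=\sum_\pm e^{\pm2iu}\mathcal K_\pm(u)$, with $|\mathcal K_\pm|\le C(1+u)^{-3/2}$ and $|\mathcal K_\pm'|\le C(1+u)^{-5/2}$. For $\|\delta\psi(0)\|=1$, Plancherel's theorem gives $\|\xi\|_{L^2}\le C$. The transform $m(E)=\int_0^\infty\mathcal K(u)e^{iEu}du$ has real part $\Gamma/2$ and is analytic near $(-2,2)$.

Below, $t\le C/\lambda^2$. Limits at fixed $u$ are uniform for $t\ge1/\lambda$, and the earlier times contribute only $O(\lambda)$ to the integrated drift terms.

For $\xi=0$, (19) gives $\dot\psi_1=-iE\psi_1+O(\lambda^2)$ and $\dot E=O(\lambda^2)$. Hence $\psi_1(t-u)=e^{iE(t)u}\psi_1(t)+o(1)$ at fixed $u$. Dominated convergence yields $\dot p=-\lambda^2[\gamma(p)+o(1)]$. This proves the decay law and keeps $p$ away from zero.

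Next put $y=\delta\psi_1/\psi_1$, so that $\delta p=2p\,\mathrm{Re}\,y$ and $y(0)=0$. Linearize (19), and write $y(t)-y(t-u)$ as an integral of $\dot y$:

$$\dot y=-ig\,\delta p+\frac{i\lambda\xi}{\psi_1}+\lambda^2\mathcal M\dot y,\qquad(\mathcal M\dot y)(t)=\int_0^tM(t,u)\,\dot y(t-u)\,du,$$

$$M(t,u)=\int_u^t\mathcal K(u')\frac{\psi_1(t-u')}{\psi_1(t)}\,du' .$$

The frequencies $E\pm2$ stay away from zero. One integration by parts therefore gives

$$|M(t,u)|\le C\big[(1+u)^{-3/2}+\lambda^2(1+u)^{-1/2}\big]\le C'(1+u)^{-3/2}.$$

Thus $\mathcal M$ is bounded on $L^1$ and $L^\infty$. Also $\|\lambda\xi/\psi_1\|_{L^1}\le C$ by Cauchy-Schwarz. Expanding $(1-\lambda^2\mathcal M)^{-1}$ and taking real parts gives

$$\mathrm{Re}\,\dot y=g\lambda^2\,\mathrm{Im}\,\mathcal M\delta p+\mathrm{Re}(i\lambda\xi/\psi_1), \tag{20}$$

up to an error of $L^1[0,t]$ norm at most $C\lambda^2(1+\sup_{[0,t]}|\delta p|)$. Gronwall's inequality bounds $\delta p$. Equation (20) then shows that $\delta p(t-u)-\delta p(t)\to0$ at fixed $u$. By dominated convergence,

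$$\mathcal M\delta p=\delta p\int_0^\infty\!du\int_u^\infty\!du'\,\mathcal K(u')e^{iEu'}+o(1)=-i\,m'(E)\,\delta p+o(1).$$

The last equality holds for $\mathrm{Im}\,E>0$ by Fubini's theorem. It extends to real $E$ because the inner integral is uniformly $O((1+u)^{-3/2})$.

The coefficient of $\mathrm{Re}\,y$ in (20) is therefore $-\lambda^2gp\,\Gamma'(E)$, which to leading order is $d\ln\Gamma(E)/dt$. Integrating, with $\gamma_t=\gamma(p(t))$,

$$\delta p(t)=2\gamma_t\,\mathrm{Re}\int_0^t\frac{i\lambda\,\xi(t')\psi_1^*(t')}{\gamma_{t'}}\,dt'+o(1),$$

uniformly over unit perturbations. Consequently,

$$\|f\|^2=\lambda^2\gamma_t^2\int_0^t\!\!\int_0^t\frac{\mathcal K(t'-t'')\,\psi_1^*(t')\psi_1(t'')}{\gamma_{t'}\gamma_{t''}}\,dt'dt''+o(1)=\lambda^2\gamma_t^2\int_0^t\frac{dt'}{\gamma_{t'}}+o(1).$$

Here we used dominated convergence and $\int_{\mathbb R}\mathcal K(u)e^{iEu}du=\Gamma(E)$. Changing variables from $t'$ to $p'$ gives $v(p)$. ∎

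Suppose that $\Gamma$ increases with energy, as it does below the top of an ordinary barrier. Equation (18) then shows that repulsion shortens $t_{\rm esc}$ and attraction lengthens it, the trend seen in Ref. [3]. Comparing $\gamma(p)/\gamma(p')$ with $p/p'$ shows further that repulsion puts the entropy below the universal curve $v=pq$, while attraction puts it above.

For small $g$, set $\kappa=g\,\Gamma'(\epsilon)/\Gamma(\epsilon)$. Expanding (18) gives $v=pq+2\kappa p^2(q+\ln p)+O(g^2)$, and so

$$p_s=\tfrac12+\big(\tfrac34-\ln2\big)\kappa+O(g^2),\qquad\ln\frac{t_{\rm esc}(g)}{t_{\rm esc}(0)}=-\big(1-e^{-1}\big)\kappa+O(g^2). \tag{21}$$

Since $\frac34-\ln2\approx0.057$, an interaction that changes the escape time by 10% moves the peak by only about 0.009 at this order, whatever the barrier. This explains why the half-escape rule is so accurate in this regime.

The rule is nevertheless not universal. Fix any admissible $g\ne0$ and any $p_*\in(0,1)$. Create a resonance by setting $V_2=E_*\equiv\epsilon+gp_*$ and $J_2=\theta$ in an otherwise uniform chain. For $\theta^2<2-|E_*|$ our assumption holds, with

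$$\Gamma(E)=\frac{\theta^2\sqrt{4-E^2}}{(E-E_*)^2-\theta^2E(E-E_*)+\theta^4}.$$

The prefactor $\theta^2$ cancels in $v$. As $\theta\to0$, $v(p_*)$ diverges, while $v$ stays bounded outside any neighborhood of $p_*$. Therefore $p_s\to p_*$. The entropy peaks during the burst of atoms released when the chemical potential crosses the resonance, and that burst can be placed anywhere in the decay.

These results have definite limits. The error constants in Results 1 and 2 depend on the chain and the window, and those in Result 2 may depend on $N$. Result 1 holds at fixed $g$ and does not cover the Mott regime of Ref. [5]. Result 3 concerns a single-site well and the stated order of limits. We have not evaluated our coefficients for the particular barriers of Ref. [3].

In conclusion, the entanglement between a trapped condensate and its escaped atoms is determined, up to $O(\ln N/N)$, by the mean-field orbit and its linearization. It can therefore be computed at experimental atom numbers at a cost independent of $N$. At weak coupling, the two-atom problem fixes the shift of the entropy peak for every $N$, including a logarithmic term in the peak time. The half-escape rule is exact for the ideal gas and has a small leading correction for a weak link, but a resonant barrier can break it at arbitrarily small nonzero interaction.

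---

[1] R. W. Gurney and E. U. Condon, Phys. Rev. **33**, 127 (1929).

[2] S. Potnis *et al.*, Phys. Rev. Lett. **118**, 060402 (2017); X. Zhao *et al.*, arXiv:1705.04364.

[3] D. A. Alcala, J. A. Glick, and L. D. Carr, Phys. Rev. Lett. **118**, 210403 (2017), arXiv:1605.05768.

[4] A. U. J. Lode, A. I. Streltsov, K. Sakmann, O. E. Alon, and L. S. Cederbaum, arXiv:1202.3447.

[5] D. A. Alcala, M. A. McLain, and L. D. Carr, arXiv:2004.07372.

[6] S. Kehrein, arXiv:2311.18045; J. Glatthard, arXiv:2401.06042.

[7] R. Jha, S. R. Manmana, and S. Kehrein, arXiv:2502.03563; T. Ray, A. Dhar, and M. Kulkarni, arXiv:2504.14675.

[8] C. Simon, Phys. Rev. A **66**, 052323 (2002); W. Ding and K. Yang, arXiv:0906.0016.

[9] L. Dell'Anna, arXiv:1108.6188; I. Lovas, J. Fortágh, E. Demler, and G. Zaránd, Phys. Rev. A **96**, 023615 (2017).

[10] M. A. Metlitski and T. Grover, arXiv:1112.5166; I. Frérot and T. Roscilde, arXiv:1506.00545; T. Yoshino, S. Furukawa, and M. Ueda, arXiv:2009.02949; N. Sánchez-Kuntz and S. Floerchinger, arXiv:2011.11076.

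[11] Y. Castin and R. Dum, Phys. Rev. A **57**, 3008 (1998); M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015); M. Lewin, P. T. Nam, and B. Schlein, Am. J. Math. **137**, 1613 (2015).

[12] L. Boßmann, S. Petrat, P. Pickl, and A. Soffer, Pure Appl. Anal. **3**, 677 (2021); L. Boßmann, S. Petrat, and R. Seiringer, Forum Math. Sigma **9**, e28 (2021).

[13] H. M. Wiseman and J. A. Vaccaro, Phys. Rev. Lett. **91**, 097902 (2003); A. Lukin *et al.*, Science **364**, 256 (2019).

[14] G. Ben Arous, K. Kirkpatrick, and B. Schlein, Commun. Math. Phys. **321**, 371 (2013).

[15] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973); M. Lewin, P. T. Nam, and N. Rougerie, Appl. Math. Res. Express **2015**, 48 (2015).

[16] A. Botero and B. Reznik, Phys. Rev. A **67**, 052311 (2003).

[17] L. D. Carr, M. J. Holland, and B. A. Malomed, J. Phys. B **38**, 3217 (2005); P. Schlagheck and T. Paul, Phys. Rev. A **73**, 023619 (2006).

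[18] N. G. van Kampen, *Stochastic Processes in Physics and Chemistry* (North-Holland, Amsterdam, 1992), Chap. X.
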